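\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\reg}{reg}

\title[Graphs whose induced cycles have length $1$ modulo $3$]{The homotopy type of the independence complex of graphs whose induced cycles have length $1$ modulo $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kim, the independence complex of a graph with no induced cycle of length divisible by $3$ is contractible or a homotopy sphere. Eom, Kim and Kim asked for the dimension of this sphere, and found it when all induced cycles have length $2$ modulo $3$. We settle the complementary case, where all induced cycles have length $1$ modulo $3$: the dimension is one less than the induced matching number. This follows from a formula that covers both cases, allows the two kinds of cycles to occur together, and also computes the regularity of the edge ideal. For the graphs not covered by the formula we obtain lower and upper bounds.
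\end{abstract}

\maketitle

\section{Introduction}
Graphs are finite and simple, and $I(G)$ denotes the simplicial complex of independent sets of a graph $G$. A cycle has {\em type $j$} if its length is $j$ modulo $3$, and a graph is {\em ternary} if it has no induced cycle of type $0$. An {\em induced matching} is an induced subgraph all of whose components are single edges. We write $\im(G)$ for the largest number of edges in an induced matching of $G$.

Our main theorem is the following.
\begin{theorem}\label{main}
All induced cycles of a graph $G$ have type $1$ if and only if, for every induced subgraph $H$ of $G$, the complex $I(H)$ is contractible or homotopy equivalent to $S^{\im(H)-1}$. For such $G$, if $I(H)$ is not contractible, then the inclusion $I(M)\hookrightarrow I(H)$ is a homotopy equivalence for every maximum induced matching $M$ of $H$.
\end{theorem}

The ``if'' part is immediate from Kozlov's computation \cite{Koz99}:
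\begin{equation}\label{Koz}
I(C_{3k+3})\simeq S^k\vee S^k,\qquad I(C_{3k+2})\simeq S^k,\qquad I(C_{3k+4})\simeq S^k .
\end{equation}
Indeed, $\im(C_{3k+2})=k$, so cycles of types $0$ and $2$ both violate the condition.

The background is a conjecture of Kalai and Meshulam. Put $z(G)=\sum_{A\in I(G)}(-1)^{|A|}$. Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS20} proved that $|z(G)|\le1$ for every ternary graph $G$. Zhang and Wu \cite{WZ20} proved the same bound for the total Betti number of $I(G)$, and Kim determined the homotopy type up to dimension.

\begin{theorem}[\cite{Kim22}]\label{kim}
If $G$ is ternary, then $I(G)$ is contractible or homotopy equivalent to a sphere.
\end{theorem}

For a ternary graph $G$, write $d(G)=k$ if $I(G)\simeq S^k$, and $d(G)=*$ if $I(G)$ is contractible. The graph with no vertices has $d=-1$. Eom, Kim and Kim \cite{EKK25} asked for a determination of $d(G)$. When all induced cycles have type $2$ and $d(G)\ne *$, they showed that $d(G)+1$ is the domination number, and also the independent domination number, of $G$. Both descriptions fail for every cycle of type $1$. Theorem~\ref{main} answers the question when only cycles of type $1$ occur.

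The two types may also be mixed. Call a graph {\em tight} if each of its components is either a single edge or a $2$-connected graph whose induced cycles all have type $2$. For a graph $F$ with $c(F)$ components, let
\[
w(F)=\frac{|V(F)|+c(F)}{3},
\]
and let $\mu(G)$ be the maximum of $w(F)$ over the tight induced subgraphs $F$ of $G$. An induced matching with $k$ edges is tight and has $w=k$. Say that $G$ is {\em separated} if, in each block $B$ of $G$, every induced cycle of type $1$ has a vertex that lies on no induced cycle of type $2$ of $B$. This holds, for instance, when the induced cycles within each block have a common type.

\begin{theorem}\label{formula}
Let $G$ be a ternary graph with $d(G)\neq *$. Then $d(G)+1\ge\mu(G)$, and equality holds if $G$ is separated.
\end{theorem}

The upper bound comes from a statement about all ternary graphs.

\begin{theorem}\label{core}
Let $G$ be a ternary graph with $d(G)\ne *$. Then $G$ has an induced subgraph $F$ such that $I(F)\hookrightarrow I(G)$ is a homotopy equivalence and
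\begin{enumerate}[(i)]
\item each component of $F$ is either a single edge or a $2$-connected graph in which every vertex lies on an induced cycle of type $2$;
\item $d(G)+1\le w(F)$.
\end{enumerate}
\end{theorem}

These results have an algebraic form. Let $\reg(G)$ be the Castelnuovo--Mumford regularity of the quotient of a polynomial ring over a field by the edge ideal of $G$. One always has $\reg(G)\ge\im(G)$ \cite{Kat06}. Equality was proved for forests by Zheng \cite{Zhe04} and for weakly chordal graphs by Woodroofe \cite{Woo14}. Among ternary graphs, Woodroofe's theorem covers those whose induced cycles all have length $4$.

\begin{corollary}\label{regularity}
Over every field, $\reg(G)=\mu(G)$ for every separated ternary graph $G$. A ternary graph $G$ satisfies $\reg(H)=\im(H)$ for all induced subgraphs $H$ if and only if it has no induced cycle of type $2$.
\end{corollary}

We do not answer the question of \cite{EKK25} in full. If $G$ is not separated, then we obtain only the bounds in Theorems~\ref{formula} and~\ref{core}, and the lower bound can be strict (Remark~\ref{example}).

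Our main tool is the key idea of \cite{Kim22}, which builds on \cite{WZ20}: the dimensions attached to a complex, the link of a vertex and the deletion of that vertex can form only four patterns. The additional step is Lemma~\ref{key}. It shows that, in the absence of a suitable cycle of type $2$, merging vertices and adding a path produces a new ternary graph with $|z|=2$.

\medskip

Section~\ref{sec:prelim} develops consequences of the four patterns, and Section~\ref{sec:main} proves the results above. The independence complexes of tight graphs are computed in Appendix~\ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelim}
For a set $X$ of vertices, $N(X)$ is the set of vertices with a neighbor in $X$, and $N[X]=N(X)\cup X$. We write $H[S]$ for the subgraph of $H$ induced by $S$. We call a graph {\em contractible} if its independence complex is contractible.

By Theorem~\ref{kim}, a ternary graph $H$ has $z(H)=0$ if it is contractible, and $z(H)=(-1)^{d(H)+1}$ otherwise. The independence complex of a disjoint union is the join of those of its parts. Hence a ternary graph is non-contractible exactly when all its components are, and in that case $d+1$ is additive over components.

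\subsection{Triples}
Let $H$ be a ternary graph, and let $X,Y\subseteq V(H)$ be disjoint. Following \cite{Kim22}, put $d(X|Y)=d(H-N[X]-Y)$ if $X$ is independent, and $d(X|Y)=*$ otherwise. The next lemma is Kim's lemma on triples, in the form it takes once Theorem~\ref{kim} is known.

\begin{lemma}[\cite{Kim22}]\label{triple}
For $v\notin X\cup Y$, the triple $\big(d(X|Y),\,d(X\cup\{v\}|Y),\,d(X|Y\cup\{v\})\big)$ is one of
\[
(*,*,*),\qquad (k,*,k),\qquad (*,k,k),\qquad (k+1,k,*)
\]
for some $k\ge-1$. Moreover, if $d(H)=d(H-v)\ne *$, then $I(H-v)\hookrightarrow I(H)$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
If $X\cup\{v\}$ is not independent, then the middle entry is $*$ and the other two entries agree. Otherwise we may replace $H$ by $H-N[X]-Y$ and assume $X=Y=\emptyset$.

The complex $I(H)$ is the mapping cone of $I(H-N[v])\hookrightarrow I(H-v)$. If $H-N[v]$ is contractible, then $I(H-v)\hookrightarrow I(H)$ is a homotopy equivalence. If $H-v$ is contractible, then $I(H)\simeq\Sigma I(H-N[v])$. If neither is contractible, then $z(H)=z(H-v)-z(H-N[v])$ is even, so $H$ is contractible. The long exact sequence of the mapping cone then gives $d(H-N[v])=d(H-v)$.
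\end{proof}

In particular, if two entries of a triple are $*$, then so is the third.

\subsection{Adding a set of vertices}
\begin{lemma}\label{cube}
Let $H$ be a ternary graph whose vertex set is the disjoint union of $S$ and $U\ne\emptyset$. Put $H_Z=H[S\cup Z]$ for $Z\subseteq U$, and suppose that $d(H_\emptyset)=k\neq *$.
\begin{enumerate}[(i)]
\item If $H$ is not contractible and $H_Z$ is contractible whenever $\emptyset\ne Z\subsetneq U$, then $d(H)=k+|U|-1$.
\item Suppose that $H$ is contractible and that no $H_Z$ with $Z\subsetneq U$ is contractible. Then $d(H_Z)=k$ for all $Z\subsetneq U$, the set $U$ is independent, $H_\emptyset-N(X)$ is contractible whenever $\emptyset\ne X\subsetneq U$, and
\[
d(H_\emptyset-N(U))=k-|U|+1.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For disjoint $X,Z\subseteq U$, put $\delta(X,Z)=d\big(X\,|\,U\setminus(X\cup Z)\big)$, so that $\delta(\emptyset,Z)=d(H_Z)$. For $u\in U\setminus(X\cup Z)$, Lemma~\ref{triple} applies to
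\begin{equation}\label{t1}
\big(\delta(X,Z\cup\{u\}),\ \delta(X\cup\{u\},Z),\ \delta(X,Z)\big).
\end{equation}
Write $U=\{u_1,\dots,u_s\}$ and $X_j=\{u_1,\dots,u_j\}$, and put $a_j=\delta(X_j,U\setminus X_j)$. Then $a_0=d(H)$, and for $0\le j\le s-1$ a special case of \eqref{t1} is
\begin{equation}\label{t2}
\big(a_j,\ a_{j+1},\ \delta(X_j,U\setminus X_{j+1})\big).
\end{equation}

To prove (i), note first that $\delta(X,Z)=*$ whenever $Z\ne\emptyset$ and $X\cup Z\neq U$. This is the hypothesis when $X=\emptyset$, and it follows in general from \eqref{t1} by induction on $|X|$.

Now let $0\le j\le s-2$. Since $\delta(X_j,\{u_{j+1}\})=*$, the triple \eqref{t1} gives $\delta(X_{j+1},\emptyset)=\delta(X_j,\emptyset)$. Since the last entry of \eqref{t2} is $*$, we also have $a_{j+1}=a_j-1$. Hence $\delta(X_{s-1},\emptyset)=k$ and $a_{s-1}=d(H)-s+1$. These two integers are the outer entries of \eqref{t2} for $j=s-1$, so they are equal.

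To prove (ii), apply \eqref{t1} with $X=\emptyset$ and $Z\cup\{u\}\ne U$. Its outer entries are integers, so they are equal and $\delta(\{u\},Z)=*$. Thus $d(H_Z)=k$ for all $Z\subsetneq U$. Induction on $|X|$ then shows that $\delta(X,Z)=*$ whenever $X\neq\emptyset$ and $X\cup Z\ne U$.

For $j=0$, the triple \eqref{t2} is $(*,a_1,k)$, so $a_1=k$. For $j\ge1$, its last entry is $*$, so $a_{j+1}=a_j-1$. Therefore $\delta(U,\emptyset)=a_s=k-s+1$. In particular $U$ is independent, and hence $\delta(X,\emptyset)=d(H_\emptyset-N(X))$ for all $X\subseteq U$. The remaining assertions follow.
\end{proof}

The inequality in the next lemma is due to Faridi and Holleben \cite{FH23}. We give a proof because we also need the case of equality.

\begin{lemma}\label{mono}
Let $F$ be an induced subgraph of a ternary graph $H$, and suppose that neither graph is contractible. Then $d(F)\le d(H)$. If $d(F)=d(H)$, then $I(F)\hookrightarrow I(H)$ is a homotopy equivalence.
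\end{lemma}
\begin{proof}
Take a maximal chain of non-contractible induced subgraphs from $F$ to $H$. By Lemma~\ref{cube}~(i), a step that adds $s$ vertices increases $d$ by $s-1\ge0$. If $d(F)=d(H)$, then every step adds one vertex, and it induces a homotopy equivalence by Lemma~\ref{triple}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}
We begin with the lemma that produces cycles of type $2$.

\begin{lemma}\label{key}
Let $v$ be a vertex of a ternary graph $H$, and put $T=H-N[v]$. Suppose that $H-v$ is contractible and $T$ is not. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item Some neighbor $u$ of $v$ satisfies $d(T-N(u))=d(T)$.
\item The vertex $v$ lies on an induced cycle of type $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a minimal set $R\subseteq N(v)$ such that $H[V(T)\cup R]$ is contractible. It exists because $H-v$ is contractible, and it is non-empty because $T$ is not. Apply Lemma~\ref{cube}~(ii) with $S=V(T)$ and $U=R$. If $|R|=1$, then we obtain (a).

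So assume that $|R|\ge2$ and that (b) fails. Partition $R$ into non-empty sets $A$ and $B$. By Lemma~\ref{cube}~(ii), the set $R$ is independent and
\begin{equation}\label{values}
z(T)=\pm1,\qquad z(T-N(A))=z(T-N(B))=0,\qquad z(T-N(R))=\pm1 .
\end{equation}

Call an induced path of $H$ an {\em $R$-path} if its ends are distinct vertices of $R$ and its interior lies in $T$. An $R$-path forms an induced cycle together with $v$, and this cycle has neither type $0$ nor type $2$. Hence every $R$-path has length $2$ modulo $3$.

Let $H'$ be obtained from $T$ by adding two non-adjacent vertices $a$ and $b$, with neighborhoods $N(A)\cap V(T)$ and $N(B)\cap V(T)$ respectively. Let $H''$ be obtained from $H'$ by adding a path $apqb$, where $p$ and $q$ are new vertices of degree $2$.

We claim that $H''$ is ternary. Let $C$ be an induced cycle of $H''$. If $C$ avoids $a$ and $b$, then it lies in $T$ and does not have type $0$. Two cases remain.

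\smallskip
{\bf Case 1.} $C$ contains exactly one of $a$ and $b$, say $a$.
Then $C=at_1\cdots t_ra$, where $t_1\cdots t_r$ is an induced path of $T$ on which only $t_1$ and $t_r$ have neighbors in $A$. If some $x\in A$ is adjacent to both $t_1$ and $t_r$, then $xt_1\cdots t_rx$ is an induced cycle of $H$ of the same length as $C$. Otherwise, choose $x,y\in A$ adjacent to $t_1$ and $t_r$ respectively. Then $xt_1\cdots t_ry$ is an $R$-path of the same length as $C$. Either way, $C$ does not have type $0$.

\smallskip
{\bf Case 2.} $C$ contains both $a$ and $b$.
Then $C$ is the union of two paths from $a$ to $b$. Consider one of them other than $apqb$, say $at_1\cdots t_rb$. Among $t_1,\dots,t_r$, only $t_1$ has a neighbor $x\in A$, and only $t_r$ has a neighbor $y\in B$. So $xt_1\cdots t_ry$ is an $R$-path, and $r+1\equiv2\pmod 3$. Thus the length of $C$ is congruent to $2+2$ or to $2+3$ modulo $3$, and $C$ does not have type $0$.

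\smallskip
This proves the claim. The graph $H'$ is ternary as well, since it is an induced subgraph of $H''$.

Now group the independent sets according to their intersection with $\{a,b\}$. Using \eqref{values} together with $z(K_1)=0$ and $z(K_2)=-1$, we obtain
\[
z(H')=z(T)+z(T-N(R)),\qquad z(H'')=-z(T)+z(T-N(R)).
\]
One of these numbers is $\pm2$, which contradicts Theorem~\ref{kim}.
\end{proof}

Call a ternary graph $F$ {\em prime} if $d(F)\ne *$ and no proper induced subgraph of $F$ has the same value of $d$. This is the notion of B\i y\i ko\u{g}lu and Civan \cite{BC19}, specialized to ternary graphs. Every non-contractible ternary graph has a prime induced subgraph with the same value of $d$. By additivity, the components of a prime graph are prime. If $F$ is prime, then Lemma~\ref{triple} gives
\begin{equation}\label{prime}
d(F-v)=*\quad\text{and}\quad d(F-N[v])=d(F)-1\qquad\text{for all }v\in V(F).
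\end{equation}

\begin{lemma}\label{structure}
A connected prime graph $F$ with at least three vertices is $2$-connected, and each of its vertices lies on an induced cycle of type $2$.
\end{lemma}
\begin{proof}
Let $v\in V(F)$ and $T=F-N[v]$. By \eqref{prime}, Lemma~\ref{key} applies. If (a) holds for a neighbor $u$ of $v$, then the disjoint union of $T-N(u)$ and the edge $uv$ is an induced subgraph of $F$ with $d=d(T)+1=d(F)$. This subgraph must be $F$ itself, which is impossible because $F$ is connected and has at least three vertices. Hence (b) holds.

Next suppose that $F-v$ is disconnected. Since $F-v$ is contractible, it has a contractible component $D$. Let $u$ be a neighbor of $v$ in another component. Then $D$ is a component of $F-v-u$, so this graph is contractible. Applying Lemma~\ref{triple} to $F-v$ and $u$, we find that $(F-v)-N[u]=F-N[u]$ is contractible too. This contradicts \eqref{prime}.
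\end{proof}

\begin{lemma}\label{count}
Every prime graph $F$ satisfies $d(F)+1\le w(F)$.
\end{lemma}
\begin{proof}
We use induction on $|V(F)|$. Both sides vanish for the graph with no vertices, and both are additive over components. So we may assume that $F$ is connected and has a vertex $v$.

Let $T=F-N[v]$, and let $T_0$ be a prime induced subgraph of $T$ with $d(T_0)=d(T)=d(F)-1$. Put $S=V(T_0)$. Since $F-v$ is contractible, there is a minimal set $R\subseteq V(F)\setminus(S\cup\{v\})$ such that $F[S\cup R]$ is contractible.

By Lemma~\ref{mono}, the inclusion $I(T_0)\hookrightarrow I(T)$ is a homotopy equivalence of spheres. It cannot factor through a contractible complex, so $R\not\subseteq V(T)$. In other words, $R$ meets $N(v)$.

Let $F'=F[S\cup R\cup\{v\}]$. Then $F'-v$ is contractible, while $F'-N[v]=F[S\cup(R\setminus N(v))]$ has $d=d(T_0)$ by Lemma~\ref{cube}~(ii). Lemma~\ref{triple} gives $d(F')=d(T_0)+1=d(F)$. Hence $F'=F$, and
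\[
|V(F)|=|S|+|R|+1 .
\]

Again by Lemma~\ref{cube}~(ii), we have $d(T_0-N(R))=d(T_0)-|R|+1$. In particular, $D-N(R)$ is non-contractible for each component $D$ of $T_0$. Since $F$ is connected and $v$ has no neighbor in $T_0$, each such $D$ meets $N(R)$. As $D$ is prime, Lemma~\ref{mono} gives $d(D-N(R))\le d(D)-1$. Summing over the components yields $c(T_0)\le|R|-1$. By the induction hypothesis,
\[
3(d(F)+1)=3(d(T_0)+1)+3\le |S|+c(T_0)+3\le |S|+|R|+2=3w(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
Let $F$ be a prime induced subgraph of $G$ with $d(F)=d(G)$. The inclusion is a homotopy equivalence by Lemma~\ref{mono}. No component of $F$ is a single vertex, because $F$ is not contractible. So (i) follows from Lemma~\ref{structure}, and (ii) is Lemma~\ref{count}.
\end{proof}

We need one more lemma, whose proof is in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{tight}
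Every tight graph $F$ satisfies $I(F)\simeq S^{w(F)-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{formula}]
The inequality $d(G)+1\ge\mu(G)$ follows from Lemmas~\ref{tight} and~\ref{mono}.

Suppose that $G$ is separated, and take $F$ as in Theorem~\ref{core}. A $2$-connected component of $F$ lies in a single block of $G$, and each of its vertices lies on an induced cycle of type $2$ in that block. So the component has no induced cycle of type $1$. Thus $F$ is tight, and $d(G)+1\le w(F)\le\mu(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The ``if'' part was shown in the introduction. Suppose that all induced cycles of $G$ have type $1$, and let $H$ be a non-contractible induced subgraph. Then $H$ is ternary and separated, and its tight induced subgraphs are exactly its induced matchings. Theorem~\ref{formula} gives $d(H)=\im(H)-1$. A maximum induced matching $M$ of $H$ also has $d(M)=\im(H)-1$, so the last assertion follows from Lemma~\ref{mono}.
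\end{proof}

\begin{proof}[Proof of Corollary~\ref{regularity}]
By Hochster's formula \cite{Hoc77}, $\reg(G)$ is the largest $j+1$ such that some induced subgraph $H$ has $\tilde H_j(I(H))\ne0$ over the ground field. For ternary $G$, this is the maximum of $d(H)+1$ over the non-contractible induced subgraphs $H$.

If $G$ is separated, then so is every such $H$, and $d(H)+1=\mu(H)\le\mu(G)$. Lemma~\ref{tight} shows that the value $\mu(G)$ is attained. If $G$ has no induced cycle of type $2$, then it follows that $\reg(H)=\mu(H)=\im(H)$ for all induced subgraphs $H$. Conversely, \eqref{Koz} gives $\reg(C_{3k+2})\ge k+1>\im(C_{3k+2})$.
\end{proof}

\begin{remark}\label{example}
Let $G$ be the cycle on the vertices $0,1,\dots,7$ with the two chords $04$ and $15$. Its induced cycles are one cycle of length $4$ and four of length $5$, so $G$ is ternary. The graph $G-N[0]$ consists of two disjoint edges. The graph $G-0$ is contractible, as one sees by applying Lemma~\ref{triple} at the vertex $6$. Hence $d(G)+1=3$.

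On the other hand, $G$ is not tight. It has ten edges and maximum degree $3$, so it contains neither $3K_2$ nor $K_2\sqcup C_5$ as an induced subgraph. Hence $\mu(G)=2$. Thus equality in Theorem~\ref{formula} can fail when $G$ is not separated. We do not know whether equality holds in Lemma~\ref{count} for every prime graph.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{tight}}\label{sec:appendix}
The structure of graphs whose induced cycles have type $2$ is also studied in \cite{EKK25}. The reduction below is Csorba's subdivision theorem \cite{Cso09}, and we derive it by the edge insertions used by Adamaszek \cite{Ada12}.

We use the following standard fact. Let $e=xy$ be an edge of a graph $B$, and suppose that $B-N[x]-N[y]$ has an isolated vertex. Then $I(B)\simeq I(B-e)$. Indeed, the complex $L=I(B-N[x]-N[y])$ is a cone, and $I(B-e)$ is obtained from $I(B)$ by attaching the contractible complex $e*L$ along the contractible subcomplex $\partial e*L$.

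\begin{proof}[Proof of Lemma~\ref{tight}]
By additivity, we may assume that $F$ is connected. The statement is clear for a single edge, and it follows from \eqref{Koz} for a cycle. So let $F$ be $2$-connected and not a cycle. We use induction on $|V(F)|$.

Every cycle of $F$ has type $2$. This follows by induction on its length, since a chord splits a cycle of length $\ell$ into two shorter cycles of total length $\ell+2$. Consequently, if two vertices are joined by three internally disjoint paths, then each of these paths has length $1$ modulo $3$.

It follows that $F$ contains no subdivision of $K_4$. In such a subdivision, all six subdivided edges would have length $1$ modulo $3$, and three of them would form a cycle of type $0$.

Suppress all vertices of degree $2$ in $F$. The result is a loopless multigraph of minimum degree at least $3$ with no subdivision of $K_4$. A simple graph of minimum degree at least $3$ contains such a subdivision \cite{Dir52}, so this multigraph has two parallel edges. They correspond to two paths of $F$ with the same ends, whose interior vertices all have degree $2$. The ends have degree at least $3$ and $F$ is $2$-connected, so a third path, internally disjoint from these two, joins the same ends. All three paths have length $1$ modulo $3$, and at most one of them is a single edge. Hence $|V(F)|\ge8$, and $F$ contains a path $xpqry$ in which $p$, $q$ and $r$ have degree $2$.

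Let $F'$ be obtained from $F$ by deleting $p,q,r$ and adding the edge $xy$ if it is absent. Then $F'$ is $2$-connected, all its cycles have type $2$, and $w(F')=w(F)-1$.

Starting from $F$, add the edge $xy$ if it is absent, then delete the edge $xp$, and then delete the edge $ry$. By the fact above, none of these steps changes the homotopy type; the isolated vertices required are $q$, $r$ and $p$ respectively. The resulting graph is the disjoint union of $F'$ and the path $pqr$, and the independence complex of this path is homotopy equivalent to $S^0$. Therefore
\[
I(F)\simeq\Sigma I(F')\simeq S^{w(F)-1}.\qedhere
\]
\end{proof}

\end{document}
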